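\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Wbar}{{\overline{W}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isom}{\simeq}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
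\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Universality of Kummer varieties for zero-cycles of degree $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any field of characteristic $0$.
We show that if every Kummer variety over $k$ has a zero-cycle of odd degree,
then so does every smooth projective $k$-variety with trivial Albanese torsor,
and we prove the analogue at each odd prime.
Thus the Albanese torsor is the only obstruction to a zero-cycle of degree $1$
that survives passage to function fields of generalized Kummer varieties.
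\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

\subsection{Background}

As in \cite{Poo10}, \defi{nice} means smooth, projective, and geometrically integral.
Poonen \cite{Poo10} found nice threefolds whose lack of rational points
is invisible to the Brauer--Manin obstruction on every finite \'etale cover.
By the recent work on Hilbert's tenth problem over $\Q$ (see \cite{BB26}),
no computable obstruction can account for all failures of the Hasse principle.
For zero-cycles the expectation is the opposite.

\begin{conjecture}[Colliot-Th\'el\`ene \cite{CT99}]\label{C:CT}
Let $X$ be a nice variety over a number field.
If $X$ has an adelic zero-cycle of degree $1$ orthogonal to $\Br X$,
then $X$ has a zero-cycle of degree $1$.
\end{conjecture}

This is true for Poonen's threefolds \cite{CT10}.
Granting finiteness of Shafarevich--Tate groups,
it is true for curves \cite{Sai89}
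and for many rationally connected fibrations over curves \cite{HW16}.
Under the same hypothesis, Swinnerton-Dyer's method of twisting
produces points or zero-cycles on many quotients of abelian torsors
by a group of prime order \cite{SD01,SSD05,HS16,CTSS26},
and some of these results are now unconditional \cite{CTS26}.
Each of these arguments starts from a fibration or a symmetry.
A general hypersurface of large degree has no useful structure of either kind,
and we know of no method that applies to it.

\subsection{Our result}

We show that, for the existence of zero-cycles of degree $1$,
the quotients just mentioned are as hard as arbitrary varieties with trivial Albanese variety.
Let $p$ be a prime.
A \defi{$p$-Kummer variety} is a nice variety birational to $Y/\mu_p$,
where $Y$ is a torsor under an abelian variety
and $\mu_p$ acts on $Y$ with no nonzero invariant regular $1$-form.
The $2$-Kummer varieties are the usual Kummer varieties
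attached to $2$-coverings of abelian varieties.
Every $p$-Kummer variety has trivial Albanese variety and Kodaira dimension at most $0$.

\begin{theorem}\label{T:main}
Let $k$ be a field of characteristic $0$.
Suppose that every $p$-Kummer variety over $k$ has a zero-cycle of degree prime to $p$.
Then so does every nice $k$-variety whose Albanese torsor has order prime to $p$.
\end{theorem}

The conclusion covers all K3 surfaces,
and all smooth complete intersections of dimension at least $2$, whatever their degree.
Here is a form of the result with no hypothesis on $k$.

\begin{theorem}\label{T:tower}
Let $X$ be a nice variety over a field $k$ of characteristic $0$.
The following are equivalent.
\begin{enumerate}
\item[(a)] The Albanese torsor of $X$ has a $k$-point.
\item[(b)] There is a tower $k=k_0 \subseteq \cdots \subseteq k_r$,
in which each $k_{i+1}$ is the function field of a $p_i$-Kummer variety over $k_i$
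for some prime $p_i$, such that $X$ has a zero-cycle of degree $1$ over $k_r$.
\end{enumerate}
\end{theorem}

Call a field $K \subseteq \overline{\Q}$ \defi{locally closed}
if all decomposition groups in $\Gal(\overline{\Q}/K)$ are trivial.
Over such a field there are no local conditions.

\begin{theorem}\label{T:arithmetic}
Suppose that Conjecture~\ref{C:CT} holds for $p$-Kummer varieties, for all $p$.
Let $K$ be a locally closed field containing the roots of unity.
Then a nice $K$-variety has a zero-cycle of degree $1$
if and only if its Albanese torsor has a $K$-point.
\end{theorem}

Since $X$ has no symmetry, the proof of Theorem~\ref{T:main} has to create one.
After reducing to a surface $X$ with $H^1(X,\OO)=0$, we proceed as follows.
\begin{enumerate}
\item[(i)] Monodromy gives a family of curves on $X$, with geometrically integral base $C$,
on which a power of the hyperplane class has a root of degree prime to $p$.
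\item[(ii)] We tensor this root with a twisted vector bundle on $C$ and take a degeneracy locus.
This gives a twisted line bundle of degree prime to $p$
on a curve that is generically a complete intersection in $X \times C$.
\item[(iii)] We deform it to a twisted line bundle on a smooth complete intersection curve
in $X \times Z \times \PP^1$, where $Z$ is a cyclic cover of $\PP^1$.
\item[(iv)] Such objects form an \emph{irreducible} family, on which the covering group of $Z$ acts.
Replacing $Z$ by a suitable form turns the twisted line bundle into an ordinary one.
\end{enumerate}

\subsection{Commentary}

We do not prove Conjecture~\ref{C:CT},
and we do not reduce it to the Kummer case over a number field itself.
For that, one would have to know that the Kummer varieties used in the proof
have no local or Brauer--Manin obstruction when $X$ has none, and we are unable to arrange this.
Theorem~\ref{T:arithmetic} is the part of such a reduction that we can prove.
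Theorems \ref{T:main} and~\ref{T:tower} are unconditional.

Several ingredients are borrowed.
Twisting two varieties by the same character, as in (iv), is Swinnerton-Dyer's idea \cite{SD01}.
Torsion multisections like the one in (i) appear in the study of constant cycle curves \cite{Huy14}.
Degenerating a cyclic cover to a split one in order to deform a twisted sheaf, as in (iii),
goes back to de Jong \cite{dJ04}.

\subsection{Outline of the paper}

Section~\ref{S:notation} fixes notation.
Section~\ref{S:twisting} draws the consequences of the hypothesis on Kummer varieties.
Sections \ref{S:roots} and~\ref{S:bundle} produce the root and the twisted bundle,
Section~\ref{S:construction} carries out the deformation,
and Section~\ref{S:untwisting} removes the twist.
Section~\ref{S:proofs} proves Theorems \ref{T:main} and~\ref{T:tower},
and Section~\ref{S:number fields} proves Theorem~\ref{T:arithmetic}.

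\section{Notation}\label{S:notation}

All fields have characteristic $0$.
For a field $K$, let $G_K:=\Gal(\Kbar/K)$.
For a nice variety $X$, let $\Alb^1_X$ be its Albanese torsor.
For a nice curve $C$, let $J_C$ be its Jacobian
and $\Pic^d_C$ the degree-$d$ component of its Picard scheme.
An \defi{abelian torsor} is a torsor under an abelian variety.
If a finite commutative $K$-group scheme $G$ acts on a quasi-projective variety $V$,
then $V^\rho$ denotes the twist of $V$ by $\rho \in Z^1(K,G)$; the group $G$ acts on it too.

Suppose that $G_K$ is a pro-$p$ group.
Then $\mu_p \isom \Z/p\Z$ over $K$,
and a $K$-variety with a zero-cycle of degree prime to $p$ has a $K$-point.
Also, $K$ is \defi{large} \cite{Jar03}.
This means that on a smooth connected $K$-variety with a $K$-point, the $K$-points are Zariski dense.
Equivalently, a $K$-scheme of finite type with a $K((\eps))$-point has a $K$-point \cite{Pop96}.

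\section{Twisting}\label{S:twisting}

\emph{From here through Section~\ref{S:untwisting},
$K$ is a field such that $G_K$ is a pro-$p$ group
and every $p$-Kummer variety over $K$ has a $K$-point.}

\begin{lemma}\label{L:cd}
The field $K$ has cohomological dimension at most $1$.
\end{lemma}

\begin{proof}
The modular curve $X(p)$ has a cusp defined over $K$, and $K$ is large,
so some elliptic curve $E$ over $K$ has $E[p] \isom (\Z/p\Z)^2$.
Let $A \subset E^p$ be the kernel of the sum map.
Then $\Z/p\Z$ acts on $A$ by rotating the coordinates, with no invariant $1$-forms,
and this commutes with the diagonal translation action of $E[p]$.
Sending a point of $A$ to the divisor formed by its coordinates
gives an $E[p]$-equivariant morphism $A/(\Z/p\Z) \to |p\cdot O| \isom \PP^{p-1}$.
Twist it by $\xi \in H^1(K,E[p])$.
The source is then birational to a $p$-Kummer variety, so the target has a $K$-point.

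The map $H^1(K,E[p]) \to \Br K$ sending $\xi$ to the class of the twisted $\PP^{p-1}$ is quadratic,
and up to sign its bilinear form is the cup product induced by the Weil pairing \cite{Zar74}.
We have shown that the map is zero, so all symbols in $(\Br K)[p]$ vanish.
The Merkurjev--Suslin theorem gives $H^2(K,\Z/p\Z)=0$, which suffices since $G_K$ is pro-$p$.
\end{proof}

In particular, finite extensions of $K$ have trivial Brauer group,
so rational points of the Picard scheme of a nice curve over such a field come from line bundles.

Call an action of a finite $K$-group scheme $G$ on an abelian torsor $Y$ \defi{admissible}
if $G(\Kbar)$ is cyclic of $p$-power order, fixes some point of $Y(\Kbar)$,
and fixes no nonzero regular $1$-form on $Y_{\Kbar}$.

\begin{lemma}\label{L:twist}
If $G$ acts admissibly on $Y$, then $Y^\rho(K) \ne \emptyset$ for some $\rho \in Z^1(K,G)$.
\end{lemma}

\begin{proof}
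We may assume $\dim Y>0$, so $G$ is nontrivial.
Suppose that $\#G=p$.
Since $K$ is large, $K$-points are dense in $Y/G$.
So one of them lies in the open set over which $Y \to Y/G$ is a torsor, and it lifts to a twist of $Y$.

In general we use induction on $\#G$.
Let $G_1 = \langle g \rangle$ be the subgroup of order $p$.
Let $Y$ be a torsor under $A$, and let $A_1:=(1-g)A$.
On $Y/A_1$, the element $g$ acts by a translation with a fixed point, hence trivially,
and $G/G_1$ acts admissibly.
So some twist of $Y/A_1$ has a $K$-point.
The twisting class lifts to $H^1(K,G)$ by Lemma~\ref{L:cd},
so we may assume that $Y/A_1$ itself has a $K$-point.
The fiber of $Y$ above it is an $A_1$-torsor on which $G_1$ acts with no invariant $1$-forms.
Apply the first paragraph to this fiber.
\end{proof}

\begin{corollary}\label{C:cyclic}
Every abelian torsor $Y$ over $K$ has a point over a cyclic extension of $K$.
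\end{corollary}

\begin{proof}
The class of $Y$ has $p$-power order $n$, so the sum map sends $Y^n$ to a trivial torsor.
The fiber above a $K$-point has an admissible action of $\Z/n\Z$ by rotation.
A $K$-point of its twist by $\rho \colon G_K \to \Z/n\Z$
gives a point of $Y$ over the fixed field of $\ker \rho$.
\end{proof}

\begin{proposition}\label{P:simultaneous}
Let $G$ act admissibly on $Y$.
Let $G$ also act on a smooth geometrically integral quasi-projective variety $V$ of dimension at least $2$.
Suppose that $V(K) \ne \emptyset$ and that $G(\Kbar)$ fixes a point of $V(\Kbar)$.
Then there exists $\rho \in Z^1(K,G)$ such that $Y^\rho(K)$ and $V^\rho(K)$ are both nonempty.
\end{proposition}

\begin{proof}
We first replace $V$ by a curve.
At the fixed point, choose local parameters that are eigenvectors for a generator of $G(\Kbar)$,
with eigenvalues $\zeta^{a_i}$, where $\zeta$ is a root of unity and the $a_i$ are positive integers.
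The monomial valuation with weights $a_i$ is divisorial and $G(\Kbar)$-invariant.
Its residue field is generated by monomials of weight $0$, so the action on that field is trivial.
Choose a normal projective model $V_1$ of $V/G$ on which the restriction of this valuation is centered at a divisor.
Let $V_2$ be the normalization of $V_1$ in the function field of $V$.
Then $G(\Kbar)$ fixes a divisor of $(V_2)_{\Kbar}$ pointwise.

Since $K$ is large, $V_2$ has a smooth $K$-point $b$ at which $V_2 \to V_1$ is \'etale.
A general complete intersection curve of large degree through the image of $b$ is smooth,
and meets the branch divisor transversely at general points.
Hence its inverse image $B \subset V_2$ is smooth.
As an intersection of ample divisors, $B$ is geometrically connected and meets the fixed divisor.
So $B$ is a nice curve with a $G$-action, a $K$-point $b$, a fixed point $x \in B(\Kbar)$,
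and an equivariant rational map to $V$.

The map $\pi \colon B \to B/G$ is totally ramified at $x$, so the kernel of $\pi_* \colon J_B \to J_{B/G}$ is connected.
Thus the fiber $Y'$ of $\Pic^1_B \to \Pic^1_{B/G}$ above $\pi(b)$ is an abelian torsor.
It has no $G$-invariant $1$-forms,
and it contains a fixed point of the form $x+\pi^* z$ with $z \in J_{B/G}(\Kbar)$.
Apply Lemma~\ref{L:twist} to $Y \times Y'$.
We get $\rho$ such that $Y^\rho$ and $\Pic^1_{B^\rho}$ have $K$-points.
Then $B^\rho$ has a divisor of degree $1$, hence a $K$-point, hence infinitely many.
All but finitely many of them map to $V^\rho$.
\end{proof}

\section{Roots of the hyperplane class}\label{S:roots}

\emph{From here through Section~\ref{S:untwisting}, $X$ is a nice surface over $K$ with $H^1(X,\OO)=0$.}
Our goal is to prove that $X(K) \ne \emptyset$.
The hypothesis on $H^1$ is used only in this section.

Fix a very ample line bundle $H$ on $X$,
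ample enough that $|H|$ contains, over $\Kbar$, a curve whose only singularity is an ordinary cusp,
and induces a versal deformation of this cusp.

\begin{proposition}\label{P:root}
There exist a nice $K$-curve $C$, a smooth curve $D \in |H|$ defined over $K(C)$,
a line bundle $\calL_0$ on $D$ of degree prime to $p$, and a power $N \ge p^2$ of $p$,
such that $\calL_0^{\tensor N}$ is a power of $H|_D$.
\end{proposition}

\begin{proof}
Take a general pencil in $|H|$, with generic fiber $D$ over $F:=K(u)$.
Let $\Pi \subseteq G_F$ be the Galois group of $\overline{F}$ over $\Kbar(u)$,
and let $\Lambda$ be the $p$-adic Tate module of $J_D$.
We recall the following from Lefschetz theory \cite[\S5]{Del74}.
An inertia group at a singular fiber acts on $\Lambda$
through the group generated by the transvection in a vanishing cycle.
The vanishing cycles are $\Pi$-conjugate up to sign.
Since $H^1(X,\OO)=0$, they span $\Lambda \tensor \Q$,
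so the image of $\Pi$ in $\Sp(\Lambda)$ is open \cite[Th\'eor\`eme~5.10]{Del74}.

A general pencil has the same monodromy as the whole linear system.
So the cusp gives vanishing cycles $\delta,\delta'$ with intersection number $1$.
Their transvections generate a dense subgroup of $\operatorname{SL}(\Z_p\delta \oplus \Z_p\delta')$,
so $\Z_p^\times \delta \subseteq \Pi\delta$.
The line $\Z_p\delta$ is the image of $T-1$, where $T$ generates the corresponding inertia group,
and $G_F$ permutes the inertia groups at the singular fibers.
Therefore
\begin{equation}\label{E:orbit}
G_F\,\delta = \Pi\,\delta.
\end{equation}

Write $H^2=p^a d_0$ with $p \nmid d_0$.
Choose $x_0 \in \Pic^{d_0}_D(\overline{F})$ with $p^a x_0 = [H|_D]$.
Then $gx_0-x_0 \in J_D[p^a]$ for all $g \in G_F$.
The stabilizer $\Pi_0$ of $x_0$ in $\Pi$ has open image in $\Sp(\Lambda)$,
so $\Pi_0\delta \supseteq \delta+p^c\Lambda$ for some $c \ge 2$.
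Let $N:=p^{a+c}$, and let
\[
x:=x_0+\delta/N,
\]
where $\delta/N$ is viewed in $J_D[N]=N^{-1}\Lambda/\Lambda$.
Then $\Pi_0 x \supseteq x+J_D[p^a]$.
Given $g \in G_F$, use \eqref{E:orbit} to choose $h \in \Pi$ with $hg\delta=\delta$.
Then $hgx \in x+J_D[p^a] \subseteq \Pi x$.
Thus $G_F\, x=\Pi x$.
This says that the field of definition of $x$ is the function field of a nice $K$-curve $C_0$.
Also $Nx=p^c[H|_D]$.

The obstruction to representing $x$ by a line bundle lies in $\Br K(C_0)$.
The associated Severi--Brauer variety is the generic fiber of a geometrically integral $K$-variety over $C_0$.
By Bertini's theorem, this variety contains a geometrically integral curve dominating $C_0$.
Let $C$ be its nice model.
\end{proof}

\section{A twisted vector bundle}\label{S:bundle}

Let $L/K$ be a cyclic extension of degree $n$, and let $\sigma$ generate its Galois group.
Let $T$ be a $K$-scheme.
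Suppose given a line bundle $\calU$ on $T_L$
and a $\sigma$-invariant trivialization of $\Nm \calU:=\bigotimes_{i=0}^{n-1} (\sigma^i)^*\calU$.
A \defi{twisted bundle} on $T$ is a vector bundle $\calE$ on $T_L$
with an isomorphism $\sigma^*\calE \isom \calE \tensor \calU$
whose $n$th iterate $\calE \isom \calE \tensor \Nm\calU$ is the given trivialization.
We use the same term on schemes over $T$, with $\calU$ pulled back.
Rank and degree refer to the bundle on $T_L$.

Twisted line bundles exist on any scheme over $T$ that maps to $\operatorname{Spec} L$,
and any two differ by an ordinary line bundle.
So they form a $\G_m$-gerbe.
We will use two consequences of this.
\begin{enumerate}
\item[(T1)] On a finite $K$-scheme, a twisted line bundle exists and is unique up to isomorphism.
This follows from Lemma~\ref{L:cd}.
\item[(T2)] On a projective $K$-scheme of dimension $1$, a twisted line bundle extends to any nilpotent thickening over $T$.
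Indeed, the obstructions lie in $H^2$ of coherent sheaves.
\end{enumerate}

Keep $C$ and $N$ as in Proposition~\ref{P:root}.

\begin{proposition}\label{P:bundle}
There exist
\begin{itemize}
\item a cyclic extension $L/K$, say of degree $n$,
\item nonzero reduced effective divisors $\fa_0,\fa_\infty$ on $C_L$ whose $2n$ conjugates are pairwise disjoint, and
\item a function $\psi \in K(C)$ whose divisor on $C_L$ is the sum of the conjugates of $\fa_0-\fa_\infty$,
\end{itemize}
with the following property.
For $\calU:=\OO(\fa_0-\fa_\infty)$, with $\Nm\calU$ trivialized by means of $\psi$,
there is a twisted bundle $\calE$ on $C$ of rank $N$ and degree prime to $p$.
\end{proposition}

\begin{proof}
Let $\pi \colon E \to C$ be the $\mu_N$-cover defined by a section of $\calH^{\tensor N}$ with reduced divisor,
where $\calH$ is very ample.
It has a totally ramified point, so $\pi^* \colon J_C \to J_E$ is injective
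and $\mu_N$ acts admissibly on $\Pic^1_E/\pi^*J_C$.
By Lemma~\ref{L:twist}, after replacing $E$ by a twist we may assume that this quotient has a $K$-point.
The fiber above that point is a $J_C$-torsor.
By Corollary~\ref{C:cyclic}, it has a point over a cyclic extension $L$.

We thus have a line bundle $\calN$ of degree $1$ on $E_L$
and an isomorphism $\phi \colon \sigma^*\calN \isom \calN \tensor \pi^*\calU$,
for some $\calU$ of degree $0$ on $C_L$.
The $n$th iterate of $\phi$ trivializes $\pi^*\Nm\calU$.
Since $\pi^*$ is injective, this comes from a trivialization of $\Nm\calU$,
which is $\sigma$-invariant because $\phi$ commutes with its iterates.
Write $\calU$ as a ratio of sufficiently ample bundles,
and let $\fa_0$ and $\fa_\infty$ be the divisors of general sections.
The trivialization determines $\psi$.
Finally, $\calE:=\pi_*\calN$ is a twisted bundle of rank $N$ and degree
\[
1-\tfrac12 N(N-1)\deg\calH \equiv 1 \pmod p. \qedhere
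\]
\end{proof}

\section{Construction}\label{S:construction}

Keep the notation of Propositions \ref{P:root} and~\ref{P:bundle}.
We work with two projective lines, with coordinates $t=t_0/t_1$ and $w$.
On any scheme over $\PP^1_t \times \PP^1_w$, we write $\OO(a,b)$ for the pullback of the usual line bundle.

For $\eps \ne 0,\pm1$, let $Z_\eps \to \PP^1_t$ be the nice $\mu_n$-cover given by
\[
y^n=\frac{t(1+\eps t)}{t+\eps}.
\]
It is totally ramified above $0$ and $\infty$, say at the points $P_0$ and $P_\infty$.
The class $\tau:=[P_0-P_\infty]$ is $\mu_n$-invariant, and $n\tau=0$.

\begin{proposition}\label{P:construction}
There exist $\eps \in K-\{0,\pm1\}$, positive integers $a,b,j,m$,
and a nice curve $\Gamma \subset X \times Z_\eps \times \PP^1_w$ cut out by sections of
\begin{equation}\label{E:bundles}
\OO(a,b), \qquad H \boxtimes \OO(m,m), \qquad H^{\tensor j} \boxtimes \OO(m,m),
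\end{equation}
such that $\Gamma_L$ has a line bundle $\calQ$ of degree prime to $p$
with $\sigma^*\calQ \isom \calQ \tensor \tau$.
\end{proposition}

Since $K$ is large, it is enough to construct $\Gamma$ and $\calQ$ over $K((\eps))$, with $\eps$ an indeterminate.
We do so by deformation from $\eps=0$.
Let $R:=K[[\eps]]$.

\subsection{The degenerate cover}

Consider the curve
\[
y_0^n\, t_1(t_0+\eps t_1)=y_1^n\, t_0(t_1+\eps t_0)
\]
in $\PP^1_t \times \PP^1_y$ over $R$.
Its generic fiber is $Z_\eps$, and its special fiber is $t_0t_1(y_0^n-y_1^n)=0$.
The direct image of its structure sheaf on $\PP^1_t$ is locally free of rank $n$,
being an extension of $\OO(-2)^{\oplus(n-1)}$ by $\OO$, and it commutes with base change.
Let $\calZ$ be the corresponding finite flat cover of $\PP^1_t$ over $R$.
Its special fiber $Z_0$ is obtained from $\mu_n \times \PP^1_t$
by collapsing each of $\mu_n \times \{0\}$ and $\mu_n \times \{\infty\}$ to a point.
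Call $\{1\} \times \PP^1_t$ the \defi{first sheet}.

\subsection{The curve $B$}

Choose $w \in K(C)$ that embeds the finite reduced scheme $\psi^{-1}(\{0,\infty\})$ in the affine line.
Then $(\psi,w)$ maps $C$ birationally onto a curve $C' \subset \PP^1_t \times \PP^1_w$.
Let $f$ be its equation; it has degree $b:=\deg\psi$ in $w$.
Let $q_0$ and $q_\infty$ be binary forms over $L$ that cut out $w(\fa_0)$ and $w(\fa_\infty)$, and let
\[
q:=\Nm_{L/K}(t_1q_0+t_0q_\infty).
\]
The forms $f$ and $q$ agree up to a nonzero constant at $t=0$, and also at $t=\infty$.
So for $a$ large, there is a section $s_0$ of $\OO(a,b)$ on $Z_0 \times \PP^1_w$
that equals $f r_1$ on the first sheet and $q r_2$ on the others,
where $r_1$ and $r_2$ are forms in $t_0,t_1$ vanishing at neither $0$ nor $\infty$.
Let $B_0$ be its zero scheme.
Choose a general lift of $s_0$ to $\calZ \times \PP^1_w$, and let $B$ be its zero scheme.
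Then $B$ is flat over $R$, with nice generic fiber.

The Cartier divisor $t_0=0$ on $B_L$ is finite over the henselian ring $R$,
and its closed points are the images of the points of the conjugates of $\fa_0$.
So it is the disjoint union of the $n$ conjugates of a divisor $\fb_0$ that pulls back to $\fa_0$ on $C_L$.
Define $\fb_\infty$ similarly.
Then $\OO(\fb_0-\fb_\infty)$, with its norm trivialized by means of $t$,
pulls back to the datum on $C$ in Proposition~\ref{P:bundle}.
We use it to define twisted bundles on $B$.

\begin{lemma}\label{L:other components}
The curve $C'$ on the first sheet is a component of $B_0$ of multiplicity $1$.
The normalization of every other component carries a twisted line bundle.
\end{lemma}

\begin{proof}
The first claim is clear.
The conjugates of $t_1q_0+t_0q_\infty$ are pairwise coprime,
so the normalization of a component on which $q=0$ maps to $\operatorname{Spec} L$.
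Each remaining component lies above a closed point of $\PP^1_t-\{0,\infty\}$.
There the twisting datum is pulled back from that point, so (T1) applies.
\end{proof}

\subsection{A degeneracy locus}

Let $S \to C$ be a resolution of the closure of $D$ in $X \times C$,
obtained by blowing up subschemes of closed fibers.
It has an ample line bundle whose restriction to $D$ is a power of $H$.
Extend $\calL_0$ to $S$, and tensor it with a large power of this ample bundle, with exponent divisible by $p$.
We obtain an ample line bundle $\calL$ on $S$ such that $d_1:=\deg \calL|_D$ is prime to $p$,
and $\calL^{\tensor N}|_D \isom H^{\tensor j}|_D$ with $j$ as large as we please.
Note that
\begin{equation}\label{E:r}
jH^2=Nd_1 \equiv 0 \pmod p.
\end{equation}

\begin{lemma}\label{L:degeneracy}
There is a nice curve $\Gamma' \in |\calL^{\tensor N}|$ carrying a twisted line bundle of degree prime to $p$.
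\end{lemma}

\begin{proof}
Pull $\calE$ back to $S_L$.
The twisted structure makes $\End\calE$ descend to an algebra $\calA$ on $S$.
We may assume that $\calA \tensor \calL$ is globally generated.
A general section gives a map of twisted bundles $\calE \to \calE \tensor \calL$.
Its determinant defines a smooth ample curve $\Gamma' \subset S$ over $K$.
Since matrices of corank at least $2$ have codimension $4$,
the cokernel $\calQ'$ is a twisted line bundle on $\Gamma'$.
Let $\omega$ be the canonical class of $S$.
Riemann--Roch gives
\[
\chi(\calQ')=\tfrac12 N \calL\cdot(\calL-\omega)+d_1\deg\calE,
\qquad
\chi(\OO_{\Gamma'})=-\tfrac12 N\calL\cdot(N\calL+\omega).
\]
Therefore
\[
\deg\calQ'=\tfrac12 N(N+1)\,\calL\cdot\calL+d_1\deg\calE \equiv d_1\deg\calE \not\equiv 0 \pmod p. \qedhere
\]
\end{proof}

\subsection{The complete intersection}

Over $K(C)$, the curve $D$ is cut out on $X$ by a section $s_1$ of $H$.
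Since $j$ is large, the divisor $\Gamma' \cap D$ on $D$ is cut out by a section $s_2$ of $H^{\tensor j}$ on $X_{K(C)}$.
Now $K(C)$ is the local ring of $B_0$ at the generic point of $C'$, and $\OO(1,1)$ is ample on $B_0$.
So by clearing denominators, we may view $s_1$ and $s_2$ as sections
of the last two bundles in \eqref{E:bundles} on $X \times B_0$, for large $m$.

Add to $s_1$ a general section vanishing on $X \times C'$.
Then the zero scheme of $s_1$ has dimension $2$.
Let $\mathcal I$ be the ideal of the closure of $D$ in $X \times B_0$.
It does not depend on $j$ or $m$,
so we may assume that $\mathcal I \tensor (H^{\tensor j} \boxtimes \OO(m,m))$ is globally generated.
Add a general section of this sheaf to $s_2$.
Then the common zero scheme $\Gamma_0$ of $s_1$ and $s_2$ has dimension $1$.
Neither change affects the scheme above the generic point of $C'$.
So exactly one component of $\Gamma_0$ dominates $C'$,
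and it has multiplicity $1$ and normalization $\Gamma'$.

\begin{lemma}\label{L:special fiber}
The curve $\Gamma_0$ carries a twisted line bundle of degree prime to $p$.
\end{lemma}

\begin{proof}
We first choose a twisted line bundle on the normalization of each component.
On $\Gamma'$, use Lemma~\ref{L:degeneracy}.
On the components dominating another component of $B_0$,
pull back one bundle given by Lemma~\ref{L:other components}.
On a component mapping to a closed point of $B_0$, pull back a bundle given by (T1).

The reduced curve underlying $\Gamma_0$ is obtained from its normalization by pinching a finite subscheme.
By (T1), our bundles descend to it.
By (T2), the result extends to $\Gamma_0$.

Its degree is the sum of the degrees on the normalized components, weighted by multiplicity.
Components above closed points contribute $0$.
Above each generic point of $B_0$, the scheme $\Gamma_0$ is finite and flat of degree $jH^2$.
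So the components dominating a given component of $B_0$ other than $C'$
contribute a multiple of $jH^2$ in total.
By \eqref{E:r}, the degree is congruent modulo $p$ to the degree on $\Gamma'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:construction}]
For large $m$, the sections $s_1$ and $s_2$ lift to $X \times \calZ \times \PP^1_w$.
General lifts cut out a subscheme of $X \times B$ whose generic fiber $\Gamma$ is nice, by Bertini's theorem.
This subscheme is flat over $R$, because $s_0,s_1,s_2$ is a regular sequence
on the Cohen--Macaulay scheme $X \times Z_0 \times \PP^1_w$.
By (T2) and Grothendieck's existence theorem, the bundle of Lemma~\ref{L:special fiber} extends to it.
We obtain a line bundle $\calQ_1$ on $\Gamma_L$, of degree prime to $p$,
such that $\sigma^*\calQ_1 \isom \calQ_1(\fb_0-\fb_\infty)$.

On the generic fiber of $B_L$, the divisor of $t$ is $n$ times the pullback of $P_0-P_\infty$.
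The conjugates of $\fb_0-\fb_\infty$ have disjoint supports,
so $\fb_0-\fb_\infty=n\fc$ there,
where $\fc$ is a divisor of degree $0$ whose conjugates add up to the pullback of $P_0-P_\infty$.
The element $n-\sum_i\sigma^i$ of $\Z[\Gal(L/K)]$ is divisible by $\sigma-1$, so
\[
n\fc-\textstyle\sum_i(\sigma^i)^*\fc=\sigma^*\fd-\fd
\]
for some divisor $\fd$ of degree $0$.
Take $\calQ:=\calQ_1(-\fd)$.
\end{proof}

\section{Removing the twist}\label{S:untwisting}

\begin{theorem}\label{T:surface}
The surface $X$ has a $K$-point.
\end{theorem}

\begin{proof}
Take $Z:=Z_\eps$, $\Gamma$, and $\calQ$ as in Proposition~\ref{P:construction}.
Let $d:=\deg\calQ$ and $G:=\mu_n$.
Let $U$ be the open subset of the product of the three linear systems \eqref{E:bundles}
that parameterizes nice complete intersection curves in $X \times Z \times \PP^1_w$.
Let $M \to U$ be the degree-$d$ component of the relative Picard scheme.
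It is smooth, quasi-projective, and geometrically integral.

The bundles \eqref{E:bundles} are pulled back from the quotient $X \times \PP^1_t \times \PP^1_w$,
so $G$ acts on $U$, on the universal curve, and on $M$.
A general complete intersection in the quotient is unramified over the four branch points of $Z \to \PP^1_t$.
Its inverse image is therefore a smooth $G$-stable member of the family.
A point of this curve above $t=0$ is fixed by $G(\Kbar)$,
and $d$ times that point is a fixed point in $M(\Kbar)$.

The Jacobian $J_Z$ acts on $M$ by pullback and tensor product, compatibly with $G$.
By Proposition~\ref{P:construction}, there is a homomorphism $\theta \colon G_K \to \langle\tau\rangle \subset J_Z(K)$
such that the point $x \in M(\Kbar)$ given by $(\Gamma,\calQ)$
satisfies $\gamma x=x+\theta(\gamma)$ for all $\gamma \in G_K$.
Let $V$ and $Y$ be the forms of $M$ and $J_Z$
in which $\gamma$ acts on $\Kbar$-points by $z \mapsto \gamma z-\theta(\gamma)$.
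Then $x \in V(K)$.
Since $\tau$ is $G$-invariant, $G$ acts on $V$ and $Y$ over $K$, and subtraction
\[
V \times Y \to M
\]
is a $G$-equivariant $K$-morphism.
The action on $Y$ is admissible, because it fixes the origin and $Z/G=\PP^1$.

By Proposition~\ref{P:simultaneous}, there exists $\rho$ such that $V^\rho$ and $Y^\rho$ have $K$-points.
Hence $M^\rho$ has a $K$-point.
Since $G$ acts trivially on $X$, such a point consists of a nice $K$-curve in $X \times Z^\rho \times \PP^1_w$
together with a rational divisor class of degree $d$ on it.
The class contains a divisor by Lemma~\ref{L:cd}.
Its image on $X$ is a zero-cycle of degree $d$, and $d$ is prime to $p$.
\end{proof}

\section{Arbitrary fields}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $K$ be the fixed field of a Sylow $p$-subgroup of $G_k$.
A $k$-variety has a zero-cycle of degree prime to $p$ if and only if it has a $K$-point.

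We check that $K$ satisfies the hypothesis of Section~\ref{S:twisting}.
Let $Y$ be an abelian torsor over $K$ with a $\mu_p$-action that has no invariant $1$-forms.
It descends to some $Y_1$ over a finite extension $k_1 \subseteq K$ of $k$.
The group $\mu_p$ acts diagonally on the Weil restriction $Y_2$ of $Y_1$ to $k$, again with no invariant $1$-forms.
A nice model of $Y_2/\mu_p$ has a $K$-point by hypothesis, so its $K$-points are dense.
Over $K$ it dominates $Y/\mu_p$, so every nice model of $Y/\mu_p$ has a $K$-point.

If $X$ is a nice $K$-variety with $H^1(X,\OO)=0$, then $X(K) \ne \emptyset$.
Indeed, Theorem~\ref{T:surface} applies to a smooth complete intersection surface in $X \times \PP^2$,
by the Lefschetz hyperplane theorem.

Finally, let $X$ be as in the theorem.
The Galois cohomology of $K$ in positive degrees is $p$-primary, so there is a point $z \in \Alb^1_X(K)$.
As before we may assume that $X$ is a surface, without changing $\Alb^1_X$.
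Let $D$ be the generic fiber of a Lefschetz pencil on $X$, over $K(u)$.
The fiber of $\Pic^1_D \to (\Alb^1_X)_{K(u)}$ above $z$ is an abelian torsor,
since the first homology of $D$ surjects onto that of $X$.
Let $X'$ be a nice $K$-variety with the same function field as this torsor.
The rational Tate module of the corresponding abelian variety is the span of the vanishing cycles,
on which the intersection form is nondegenerate.
So it has no nonzero coinvariants under the geometric monodromy.
Hence any map from $X'_{\Kbar}$ to an abelian variety factors through the base of the pencil, and is constant.

Thus $H^1(X',\OO)=0$, so $X'(K)$ is nonempty, and hence dense.
A general point of $X'(K)$ gives a divisor of degree $1$ on a smooth member of the pencil.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tower}]
Suppose that (b) holds.
Then $\Alb^1_X$ has a $k_r$-point.
A rational map from a $p$-Kummer variety to an abelian torsor is constant,
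so this point descends step by step to $k$.

Suppose that (a) holds.
Let $F_0:=k$.
Choose one representative of each isomorphism class of $p$-Kummer varieties over $F_i$, for all $p$,
and let $F_{i+1}$ be the direct limit of the function fields of the products of finite sets of these.
Let $F:=\bigcup F_i$.
Every $p$-Kummer variety over $F$ descends to some $F_i$, and so has an $F$-point.
By Theorem~\ref{T:main}, applied for all $p$, the variety $X$ has a zero-cycle of degree $1$ over $F$.
It is defined over a subfield that is finitely generated over $k$.
By induction on $i$, any such subfield of $F_i$ lies in a tower as in (b) contained in $F_i$.
\end{proof}

\begin{remark}
Theorem~\ref{T:tower} has no analogue for rational points.
If $X$ receives no nonconstant rational map from an abelian variety over any extension of $k$,
then $X(k_r)=X(k)$ for every tower as in (b).
\end{remark}

\section{Locally closed fields}\label{S:number fields}

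\begin{lemma}\label{L:no BM}
Let $W$ be a $p$-Kummer variety over a number field $k$, with an adelic point $x$.
Then there is a cyclotomic extension $k''$ of $k$ over which $x$ is orthogonal to $\Br W_{k''}$.
\end{lemma}

\begin{proof}
Let $W$ be birational to $Y/\mu_p$, and let $\Wbar:=W_{\overline{k}}$.
Over $\mathbb C$, the quotient $Y/\mu_p$ is the quotient of a vector space
by a crystallographic group generated by elements with fixed points, so it is simply connected.
Its resolutions are simply connected too \cite[Theorem~7.8]{Kol93}.
Thus $\Pic\Wbar$ is free of finite rank, and $H^1(k,\Pic\Wbar)$ is finite.
The kernel of $\Br\Wbar \to \Br Y_{\overline{k}}$ is killed by $p$, so it is finite.
The Galois invariants in the geometric Brauer group of an abelian variety over a number field are finite \cite[Theorem~1.1]{SZ08}.
Hence $(\Br\Wbar)^{G_k}$ is finite.
Let $e$ be the product of the orders of $H^1(k,\Pic\Wbar)$ and $(\Br\Wbar)^{G_k}$.
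The order of $\Br W/\Br k$ divides $e$.

Choose a prime $\ell \equiv 1 \pmod{e^2}$, unramified in $k$, above which $W$ has good reduction.
Choose $k \subseteq k' \subseteq k'' \subseteq k(\mu_\ell)$ with both of the first two steps of degree $e$.
These extensions are totally ramified above $\ell$,
while $\Pic\Wbar$ and $(\Br\Wbar)[e^\infty]$ are unramified there.
So the three Galois groups act on these modules through the same quotient.
It follows that restriction is an isomorphism on $H^1(-,\Pic\Wbar)$ and on the invariants in $(\Br\Wbar)[e^\infty]$.
Each of the two corestrictions is then multiplication by $e$ on these groups, which is zero.

Let $\alpha \in (\Br W_{k''})[e^\infty]$.
Its corestriction to $k'$ dies in $\Br\Wbar$, and so its corestriction to $k$ lies in $\Br k$.
The corestriction of a class of order prime to $e$ also lies in $\Br k$.
The pairing of a class with $x$ over $k''$ equals the pairing of its corestriction with $x$ over $k$.
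This is $0$ by reciprocity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:arithmetic}]
A zero-cycle of degree $1$ gives a point of the Albanese torsor.
For the converse, by Theorem~\ref{T:main} it is enough to treat a $p$-Kummer variety $W$ over $K$.
Descend $W$ to a number field $k \subseteq K$.
It has local points outside a finite set of places of $k$.
The places of $K$ above this set form a compact space, and $K$ is locally closed.
So after enlarging $k$ within $K$, we may assume that $W$ has an adelic point.
The field $k''$ of Lemma~\ref{L:no BM} lies in $K$,
and Conjecture~\ref{C:CT} for $W_{k''}$ gives a zero-cycle of degree $1$.
\end{proof}

\end{document}
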